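\documentclass[prd,nofootinbib,english]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}

\begin{document}

\title{General Spherically Symmetric Solutions and Exact Black Holes in Scale-Free $f(T,B)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\textbf{Abstract:} Few exact vacuum solutions of $f(T,B)$ gravity are known for the real static spherically symmetric tetrad. We study the theories that contain no length scale, in which $f$ is homogeneous of degree one. They have a second conserved charge, which reduces the fourth-order field equations to one second-order equation for a generating function. For a one-parameter deformation of General Relativity, which includes $f=\sqrt{4B^2-T^2}$, we obtain the general solution in elementary functions. We then give a necessary and sufficient condition on $f$ for non-Schwarzschild black holes to exist. We construct exact asymptotically flat examples of arbitrary mass, including some whose tetrad is real and smooth across the horizon. The hair is never analytic: every analytic black hole in these theories is Schwarzschild.
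\end{abstract}

\maketitle

\section{\uppercase{Introduction}}

Black holes allow General Relativity (GR) to be compared with its alternatives in the strong-field regime, provided that solutions of the alternatives are available. In Teleparallel gravity~\cite{review}, a much studied alternative is $f(T,B)$ gravity~\cite{BBW}. Here $T$ is the torsion scalar and $B$ is the boundary term relating it to the Ricci scalar. The field equations are of fourth order, and their static spherically symmetric form is hard to integrate.

Bahamonde and Camci~\cite{BC} approached the problem through Noether symmetries. Their solutions beyond GR have vanishing Noether charge, a power-law $g_{tt}$ and constant $g_{rr}$ in area coordinates. They are neither asymptotically flat nor black holes. Golovnev and Guzm\'an~\cite{GG} later found an $f$-independent equation in $f(T)$ gravity and used it to reconstruct $f$ from a solution. The closest subsequent work on $f(T,B)$ is Ref.~\cite{BGGLP}, which obtained exact black holes for a \emph{complex} tetrad and perturbative ones for the real tetrad. Exact real solutions with flat horizons exist in $f(T)$ gravity~\cite{AGGE}. Ref.~\cite{BDP} added a scalar field with its own kinetic term; its real-tetrad solutions with a coupling to $B$ are not asymptotically flat. Outside the $f(T)$ and $f(\bar R)$ limits, we know of no nonlinear $f(T,B)$ theory whose general static spherical solution has been found. Nor do we know of an exact, asymptotically flat, non-Schwarzschild vacuum black hole with a real tetrad.

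In this paper we obtain both, within the theories for which $f$ is homogeneous of degree one. This class depends on an arbitrary function. It contains GR and the models $T^nB^{1-n}$, for which only a trivial solution was found in Ref.~\cite{BC}. The main tool is a conserved charge that is not local in the area radius but is elementary in the isotropic radius. Isotropic coordinates were used earlier in $f(T)$ gravity in Refs.~\cite{FF,DIS}.

Sec.~\ref{tele} introduces the theories and the tetrad. In Sec.~\ref{pointlike} we derive the conserved charges and reduce the field equations to a single equation. Sec.~\ref{exact} contains the general solution of an integrable family, the criterion for black hole hair and the exact black holes. We conclude in Sec.~\ref{conclusions}. The signature is $(+---)$, Latin indices belong to the tangent space, and a bar marks Levi-Civita curvature.

\section{\uppercase{$f(T,B)$ gravity and spherical symmetry}}\label{tele}

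Let $e^a{}_\mu$ be the tetrad, with inverse $E_a{}^\mu$, determinant $e$ and vanishing spin connection. In the conventions of Ref.~\cite{BC}, the torsion vector is $T_\mu=E_a{}^\nu T^a{}_{\nu\mu}$ and
\begin{equation}
\bar R=-T+B\,,\qquad B=\frac{2}{e}\partial_\mu(eT^\mu)\,,\qquad
\mathcal S=\frac{1}{2\kappa^2}\int d^4x\,e\,f(T,B)\,.
\end{equation}
The vacuum field equations are~\cite{BBW,BGGLP}
\begin{equation}
f_T\bar G_{\mu\nu}-\tfrac12Ug_{\mu\nu}-(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f_B+S_{\mu\nu}{}^{\alpha}\partial_\alpha(f_T+f_B)=0\,,\qquad U\equiv Tf_T+Bf_B-f\,,\label{cov}
\end{equation}
where $S_{\mu\nu\alpha}$ is the superpotential. We consider the scale-free theories
\begin{equation}
f(T,B)=T\,F(x)\,,\qquad x\equiv\frac{\bar R}{T}=\frac BT-1\,,\label{class}
\end{equation}
with $F$ of class $C^2$. They satisfy
\begin{equation}
U=0\,,\qquad f_B=F_x\,,\qquad f_T=F-(1+x)F_x\,,\qquad df_T=-(1+x)\,df_B\,.\label{euler}
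\end{equation}
A linear $F$ gives GR. If $F$ is defined at $x=0$, every Ricci-flat tetrad with $T\neq0$ solves Eq.~\eqref{cov}, because $f_T$ and $f_B$ are then constant.

Let $n^i$ be the radial unit vector. The real tetrad of Ref.~\cite{BC} and its metric are
\begin{equation}
e^0=a\,dt\,,\qquad e^i=b\,n^i dr+M\,dn^i\,,\qquad ds^2=a^2dt^2-b^2dr^2-M^2d\Omega^2\,,\label{tetrad}
\end{equation}
where $a$, $b$ and $M$ depend on $r$. This tetrad solves the antisymmetric part of Eq.~\eqref{cov}~\cite{BGGLP}. A change of radial coordinate always brings it to the isotropic gauge $M=rb$. In that gauge we write
\begin{equation}
D=r\frac{d}{dr}\,,\qquad q=D\ln a\,,\qquad u=-D\ln b\,,\qquad p=D\ln M=1-u\,,
\end{equation}
and the two scalars are
\begin{equation}
T=\frac{2u(u-2q)}{M^2}\,,\qquad B=\frac{2}{M^2}\,(D+p+q)(q-2u)\,.\label{TB}
\end{equation}

Throughout, a \emph{solution} is a classical solution on an interval of $r$ where $T\ne0$ and $f_T\neq0$. By classical we mean that $a,b,f_B\in C^2$, that $f_T\in C^1$, and that $x$ is locally absolutely continuous.

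\section{\uppercase{The point-like Lagrangian and its conserved charges}}\label{pointlike}

Before the gauge is fixed, the point-like Lagrangian is~\cite{BC}
\begin{equation}
\mathcal L=-4(f_T+f_B)(aM)_r+\frac{2f_T}{b}\left(2Ma_rM_r+aM_r^2\right)-\frac{2M}{b}(f_B)_r\left(Ma_r+2aM_r\right)-ab\left(M^2U-2f_T\right).
\end{equation}
Its variations with respect to $b$, $a$ and $M$ give the three symmetric field equations. Setting $U=0$ and $M=rb$ after the variation, they read
\begin{align}
f_T\,(2pq+p^2-1)-(q+2p)\,Df_B&=0\,,\label{Eb}\\
D\big(2uf_T+Df_B\big)+(1+u)\,Df_B+u(2-u)f_T&=0\,,\label{Ea}\\
D\big((q-u)f_T-Df_B\big)-u\,Df_B+q^2f_T&=0\,.\label{EM}
\end{align}
To integrate them, put $v=Df_B/f_T$ and define
\begin{align}
I&=aMf_T\,(2q-v)\,,\qquad C=aMf_T\,(q-u-v)\,,\label{IC}\\
Q&=u^2-2uq-(q-2u)v=(q-u-v)^2-\left(q-\tfrac12v\right)^2-\tfrac34v^2\,.\label{Q}
\end{align}
Since $D(aM)=(1-u+q)\,aM$, Eqs.~\eqref{Eb}--\eqref{EM} are respectively equivalent to
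\begin{equation}
Q=-2(q-u-v)\,,\qquad D(I-2C)=-aMf_TQ\,,\qquad DC=C+aMf_TQ\,.\label{balance}
\end{equation}
The first equation says that $aMf_TQ=-2C$. The other two then become $DC=-C$ and $DI=0$. The field equations are therefore equivalent to the first equation in \eqref{balance} together with
\begin{equation}
I=\text{const}\,,\qquad J\equiv rC=\text{const}\,.\label{charges}
\end{equation}

Up to a factor, $I$ is the Noether charge of the scaling $-a\partial_a+b\partial_b+M\partial_M$ used in Ref.~\cite{BC}. The charge $J$ is the additional one. In the isotropic gauge $\mathcal L$ equals $2abf_TQ$ up to a total derivative, so the action has no explicit dependence on its independent variable when that variable is $1/r$. The corresponding energy is proportional to $J$. A nonzero $U$ breaks this symmetry.

We have $J\ne0$. Indeed, $J=0$ would give $q-u-v=Q=0$. Eq.~\eqref{Q} would then force $q=u=v=0$, and hence $T=0$. Choose a length $\ell>0$ and define
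\begin{equation}
z=\frac{\ell}{r}\,,\qquad k=\frac{\ell I}{2J}\,,\qquad P=\frac{2\ell^2abf_T}{J}\,,\qquad N=-\frac{vP}{4z}\,.\label{defs}
\end{equation}
From now on a prime denotes $d/dz$, so that $D=-z\,d/dz$. Eq.~\eqref{IC} becomes
\begin{equation}
q-u-v=\frac{2z^2}{P}\,,\qquad q-\frac v2=\frac{2kz}{P}\,,\qquad\text{whence}\qquad
q=\frac{2z(k-N)}{P}\,,\qquad u=\frac{2z(k+N-z)}{P}\,.\label{qu}
\end{equation}
The first equation in \eqref{balance} is now algebraic, and the metric follows by quadratures:
\begin{equation}
P=k^2-z^2+3N^2\,,\qquad \frac{a'}{a}=\frac{2(N-k)}{P}\,,\qquad\frac{b'}{b}=\frac{2(k+N-z)}{P}\,.\label{metricN}
\end{equation}

It remains to express $x$ through $N$. With $h=2z-k-3N$ we have $q-2u=2zh/P$ and $p+q=1+2z(z-2N)/P$. Therefore
\begin{equation*}
(D+p+q)(q-2u)=\frac{2z^2(3N'-2)(P+2Nh)}{P^2}\,,\qquad P+2Nh=(k+N-z)(k+z-3N)\,.
\end{equation*}
Substitution in Eq.~\eqref{TB} gives
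\begin{equation}
T=-\frac{8z^2(k+N-z)(k+z-3N)}{M^2P^2}\,,\qquad x=-\frac32N'\,.\label{xN}
\end{equation}
The definition of $N$ reads $Pf_B'=4Nf_T$, which is
\begin{equation}
3F_{xx}\left(k^2-z^2+3N^2\right)N''+8\left[F-(1+x)F_x\right]N=0\,,\qquad x=-\tfrac32N'\,.\label{master}
\end{equation}
This equation holds almost everywhere in general, and everywhere if $N\in C^2$.

Conversely, let $N$ solve Eq.~\eqref{master}, with $N'$ locally absolutely continuous and with $P$, $f_T$ and $(k+N-z)(k+z-3N)$ nonzero. Define $a$ and $b$ by Eq.~\eqref{metricN}. Then Eq.~\eqref{xN} holds. Eqs.~\eqref{euler} and \eqref{master} give
\begin{equation}
f_B'=\frac{4Nf_T}{P}\,,\qquad \frac{f_T'}{f_T}=\frac{6NN'-4N}{P}\,.\label{fTfB}
\end{equation}
The right-hand sides are continuous, so $f_T\in C^1$ and then $f_B\in C^2$. Adding $(\ln ab)'=(4N-2z)/P$ to the second equation shows that $abf_T/P$ is constant. Since $v=-4zN/P$, Eq.~\eqref{qu} holds, and both Eq.~\eqref{charges} and the first equation in \eqref{balance} follow. We have proved the following.

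\medskip
\noindent\textbf{Result 1.} \emph{For every theory \eqref{class}, the solutions with the tetrad \eqref{tetrad} are exactly the metrics \eqref{metricN} generated by solutions $N(z)$ of Eq.~\eqref{master} for which $P$, $T$ and $f_T$ do not vanish.}
\medskip

The choice $N=0$, $k=1$ gives the Schwarzschild metric, $a=(1-z)/(1+z)$ and $b=(1+z)^2$. More generally, suppose that $N$ is $C^1$ up to $z=0$, with $N_0=N(0)$ and $P(0)\neq0$. The solution is then asymptotically flat. Normalizing $a(0)=b(0)=1$, we find $a\simeq1-m/r$ and $b\simeq1+\gamma m/r$, where
\begin{equation}
m=\frac{2\ell\,(k-N_0)}{k^2+3N_0^2}\,,\qquad\gamma m=\frac{2\ell\,(k+N_0)}{k^2+3N_0^2}\,.\label{mass}
\end{equation}

Wherever $F$ is smooth and $F_{xx}\ne0$, the point $z=0$ is a regular point of Eq.~\eqref{master} for $(k,N_0)\neq(0,0)$. Such a theory thus has a three-parameter family of asymptotically flat solutions, labelled by $m$, $\gamma$ and the value of $x$ at infinity. This applies to $f=T^nB^{1-n}$ with $n\neq0,1$, for which Eq.~\eqref{master} is $3(1-n)PN''=2(2-3N')^2N$.

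\section{\uppercase{Exact solutions and black holes}}\label{exact}

\subsubsection{Case 1: An integrable deformation of General Relativity}

Consider the one-parameter family
\begin{equation}
f=(\bar R+\epsilon T)\left|\frac{T+\frac43\epsilon\bar R}{\bar R+\epsilon T}\right|^{A},\qquad A=\frac{4\epsilon(1-\epsilon)}{3-4\epsilon^2}\,,\qquad \epsilon\neq0,\ \tfrac34,\ 1,\ \pm\tfrac{\sqrt3}{2}\,.\label{feps}
\end{equation}
It tends to the Einstein--Hilbert Lagrangian as $\epsilon\to0$. Put
\begin{equation*}
\epsilon_1=\epsilon\,,\qquad\epsilon_2=\frac{3}{4\epsilon}\,,\qquad\nu=\frac{1}{\epsilon_2-\epsilon_1}=\frac{4\epsilon}{3-4\epsilon^2}\,,\qquad\Pi=(x+\epsilon_1)(x+\epsilon_2)\,.
\end{equation*}
We work where $\Pi\ne0$, so that $f$ is smooth. There $F\propto|x+\epsilon_1|^{1-A}|x+\epsilon_2|^{A}$ with $A=\nu(1-\epsilon_1)$, and differentiation gives
\begin{equation}
f_T=\Pi F_{xx}=(1-\epsilon_1)(1-\epsilon_2)\,\frac F\Pi\neq0\,.
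\end{equation}
Eq.~\eqref{master} thus reduces to $Px'=4N\Pi$.

Let $\theta_i=z-2\epsilon_iN$ for $i=1,2$, and let $j$ denote the other index. Using $\epsilon_1\epsilon_2=3/4$ and $P'=-2z-4Nx$, we obtain $\theta_i'=(x+\epsilon_j)/\epsilon_j$ and $2\theta_i+P'=-4N(x+\epsilon_i)$. It follows that
\begin{equation}
\left(\theta_i^2+P\theta_i'\right)'=\frac{Px'-4N\Pi}{\epsilon_j}\,.\label{Hi}
\end{equation}
Hence there are two further first integrals, $\theta_i^2+P\theta_i'=4h_i$, with real constants $h_i$.

Introduce $\tau$ by $\dot z\equiv dz/d\tau=P/2$, and write $\theta_i=2\dot y_i/y_i$ with $y_i>0$. The first integrals become linear equations,
\begin{equation}
\ddot y_1=h_1y_1\,,\qquad\ddot y_2=h_2y_2\,.\label{lin}
\end{equation}
This is the decoupling familiar from Toda-like systems with orthogonal exponents~\cite{GIM}. The identity
\begin{equation}
\nu\left[\epsilon_2\left(\theta_1^2+P\theta_1'\right)-\epsilon_1\left(\theta_2^2+P\theta_2'\right)\right]=z^2-3N^2+P\label{ident}
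\end{equation}
relates the constants:
\begin{equation}
k^2=\frac{4\,(3h_1-4\epsilon^2h_2)}{3-4\epsilon^2}\,.\label{kh}
\end{equation}
Now $N=\nu(\theta_1-\theta_2)/2$ and $z=\theta_1+2\epsilon N$, while Eq.~\eqref{metricN} reads $\dot a/a=N-k$ and $\dot b/b=k+N-z$. Integrating,
\begin{equation}
a=a_0\,e^{-k\tau}\left(\frac{y_1}{y_2}\right)^{\nu},\qquad
b=\frac{b_0\,e^{k\tau}}{y_1^2}\left(\frac{y_1}{y_2}\right)^{(1-2\epsilon)\nu},\qquad
\frac{\ell}{r}=\frac{2\dot y_1}{y_1}+2\epsilon\nu\left(\frac{\dot y_1}{y_1}-\frac{\dot y_2}{y_2}\right).\label{general}
\end{equation}

Conversely, take positive solutions of Eq.~\eqref{lin} and a real $k$ satisfying Eq.~\eqref{kh}. Define $\theta_i$, $N$ and $z$ as above, and set $P=2\dot z$. Wherever $\dot z\ne0$, Eq.~\eqref{ident} gives $P=k^2-z^2+3N^2$, and Eq.~\eqref{Hi} then gives Eq.~\eqref{master}. The condition $\Pi\neq0$ means $\dot\theta_i\neq0$, that is, $\dot y_i^2\ne h_iy_i^2$.

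\medskip
\noindent\textbf{Result 2.} \emph{The general solution of the theory \eqref{feps} with the tetrad \eqref{tetrad} is Eq.~\eqref{general}. Here $y_1$ and $y_2$ are arbitrary positive solutions of Eq.~\eqref{lin} with $\dot y_i^2\ne h_iy_i^2$, and $k$ obeys Eq.~\eqref{kh}. It holds on every interval of $\tau$ where $z>0$, $\dot z\neq0$ and $T\neq0$.}
\medskip

The three-parameter asymptotically flat family of Sec.~\ref{pointlike} is obtained with $a_0=b_0=1$ and
\begin{equation}
y_i=\cosh\big(\sqrt{h_i}\,\tau\big)-\epsilon_iN_0\,\frac{\sinh\big(\sqrt{h_i}\,\tau\big)}{\sqrt{h_i}}\,,\label{yAF}
\end{equation}
where the $h_i$ may have either sign. Infinity is at $\tau=0$, and the mass is given by Eq.~\eqref{mass}. The Schwarzschild metric is the member with $N_0=0$ and $h_1=h_2=k^2/4$.

\paragraph{Subcase: $f(T,B)=\sqrt{|4B^2-T^2|}$ ($\epsilon=1/2$)}

Up to a constant factor, this is Eq.~\eqref{feps} with $\epsilon=A=1/2$ and $\nu=1$. The general solution simplifies to
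\begin{equation}
a=a_0e^{-k\tau}\frac{y_1}{y_2}\,,\qquad b=\frac{b_0e^{k\tau}}{y_1^2}\,,\qquad\frac\ell r=\frac{3\dot y_1}{y_1}-\frac{\dot y_2}{y_2}\,,\qquad k^2=6h_1-2h_2\,.\label{half}
\end{equation}
For example, $y_1=1+\tau$, $y_2=1+3\tau$ and $\ell=3m$ give the rational metric
\begin{equation}
ds^2=\frac{(1+\tau)^2}{(1+3\tau)^2}\,dt^2-\frac{m^2}{4\tau^2(1+\tau)^2}\left[\frac{(1-3\tau^2)^2}{\tau^2(1+\tau)^2}\,d\tau^2+(1+3\tau)^2d\Omega^2\right],\qquad0<\tau<\frac1{\sqrt3}\,,
\end{equation}
which is asymptotically flat and has arbitrary mass $m>0$.

\subsubsection{Case 2: Black holes for a general $F(x)$}

We now assume that $F$ is $C^2$ near $x=0$ and that $f_T\neq0$ at $x=0$. By a \emph{black hole} we mean a solution on $r_h<r<\infty$, with $a,b\to1$ at infinity, which ends on a regular non-degenerate horizon. This means the following. In terms of $d\varrho=ab\,dr$ and the advanced time $V$, the metric is $a^2dV^2-2\,dV d\varrho-M^2d\Omega^2$. We require $a^2$ and $M$ to extend as $C^2$ functions across $\varrho=0$, where $a^2$ has a simple zero and $M>0$.

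Let $s$ be the proper distance from the horizon, so that $dr/r=ds/M$ and $r_h>0$. At the horizon, $p=dM/ds\to0$ and $q=M\,d\ln a/ds\to\infty$, while $\bar R$ stays bounded. By Eq.~\eqref{TB}, $T\to-\infty$. Hence $x\to0$ and $N'\to0$. Also $P\to0$, because $P\propto abf_T$.

Since $u\to1$, Eq.~\eqref{qu} gives $N\to z_h-k$. The condition $P\to0$ then reads $(z_h-k)(z_h-2k)=0$. Suppose that $z_h=2k$. Then $k-N=o(z-z_h)$ and $P'\to-2z_h$, so $q\to0$, which is a contradiction. Therefore $z_h=k$. Choosing $\ell=r_h$, every black hole has
\begin{equation}
k=1\,,\qquad0<z<1\,,\qquad P>0\,,\qquad N(1)=N'(1)=0\,,\qquad P\sim2(1-z)\ \text{ as }z\to1\,.\label{bc}
\end{equation}

\paragraph{Subcase: Analytic black holes}

Suppose that $a^2$ and $M$ are analytic in $\varrho$, both in the exterior and at $\varrho=0$. Then $a$ is an odd and $M$ an even analytic function of $s$. Consequently $\eta\equiv-\ln z$ is odd in $s$, and $p$ and $q$ are odd meromorphic functions of $\eta$. Put $w=2z/P$. Eliminating $v$ with Eq.~\eqref{Eb} and using Eq.~\eqref{qu}, we find near the horizon
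\begin{equation}
1+zw=\frac{1+p^2+pq+q^2}{q+2p}\,,\qquad(2-z)\,w-1=q-p\,.
\end{equation}
Both right-hand sides are odd in $\eta$. Their sum is $2w$, so $w$ is odd too. Oddness of $1+e^{-\eta}w$ then gives $1+e^{-\eta}w=-1+e^{\eta}w$, that is, $w=1/\sinh\eta$. This says that $P=1-z^2$, so $N=0$ near the horizon. Analyticity extends the conclusion to the whole exterior.

\medskip
\noindent\textbf{Result 3.} \emph{In every such theory, a black hole whose metric is analytic in the exterior and at the horizon is Schwarzschild.}

\paragraph{Subcase: Black holes of class $C^2$}

Without analyticity, the answer depends on the theory. Define
\begin{equation}
G(x)=-\frac{F_{xx}}{f_T}\,,\qquad\Lambda(x)=\int_0^x\xi\,G(\xi)\,d\xi\,.
\end{equation}
Assume that $F_{xx}\ne0$ for all small $x\ne0$, as is true for every nonlinear analytic $F$. Eq.~\eqref{master} becomes
\begin{equation}
G\,x'=-\frac{4N}{P}\,,\qquad\text{and hence}\qquad\frac{d}{dz}\Lambda(x)=\frac{(3N^2)'}{P}\,.\label{Gform}
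\end{equation}

Consider a non-Schwarzschild black hole, so that $N\not\equiv0$. Let $z_1\in(0,1]$ be the least number such that $N=0$ on $[z_1,1]$. Then $N(z_1)=N'(z_1)=0$, and $P'=-2z+6NN'<0$ for $z$ slightly below $z_1$. For such $z$, integration of Eq.~\eqref{Gform} by parts gives
\begin{equation}
\Lambda\big(x(z)\big)=\frac{3N^2}{P}+\int_z^{z_1}\frac{3N^2|P'|}{P^2}\,dz>0\,.
\end{equation}
There is no boundary term at $z_1$; for $z_1=1$ this follows from Eq.~\eqref{bc}. The inequality is strict because $z_1$ is minimal.

Thus $x$ does not vanish just below $z_1$, so it keeps one sign there, and $G>0$ on that side of $x=0$. Moreover $3N^2\le P\Lambda$. Eq.~\eqref{Gform} then yields
\begin{equation*}
\frac{G\,|x'|}{\sqrt\Lambda}\le\frac{4}{\sqrt{3P}}\,.
\end{equation*}
The right-hand side is integrable up to $z_1$, even when $z_1=1$. Therefore, on one side of $x=0$,
\begin{equation}
G>0\qquad\text{and}\qquad\int_0\frac{G(x)}{\sqrt{\Lambda(x)}}\,|dx|<\infty\,.\label{criterion}
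\end{equation}
Appendix~\ref{appendix} shows that this condition is also sufficient.

\medskip
\noindent\textbf{Result 4.} \emph{Under the above assumptions, non-Schwarzschild black holes exist if and only if Eq.~\eqref{criterion} holds on at least one side of $x=0$. When it holds, there is such a black hole for every mass $m>0$ and every sufficiently small $z_1>0$. It is Schwarzschild for $r\le r_h/z_1$ and has $\bar R\neq0$ for $r>r_h/z_1$.}
\medskip

Different values of $z_1$ give non-isometric metrics, because the area radius of the Schwarzschild core is $(1+z_1)^2/(4z_1)$ times that of the horizon. The integral in Eq.~\eqref{criterion} is the analogue of V\'azquez's condition for dead cores in semilinear elliptic equations~\cite{Vazquez,PS}.

If $F_{xx}(0)\ne0$, the integral diverges logarithmically. Schwarzschild is therefore the only black hole in the theories \eqref{feps} and in $T^nB^{1-n}$ with $n\neq0,1$. If instead $F$ is analytic and its first nonlinear term is $\lambda x^j$ with $j\ge3$, the integrand behaves as $|x|^{j/2-2}$. Hair then exists exactly when $j$ is odd or $\lambda/f_T<0$ at $x=0$. In particular,
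\begin{equation}
f=T+\lambda\,\frac{(B-T)^3}{T^2}\label{cubic}
\end{equation}
has a continuous family of non-Schwarzschild black holes of each positive mass, for every $\lambda\neq0$.

\subsubsection{Case 3: Exact non-Schwarzschild black holes}

Result 1 also lets us prescribe $N$ and read off the theory, in the spirit of the reconstructions in Refs.~\cite{GG,BDP}. Set $k=1$ and take $0<z_1\le1$. Let $N\in C^1[0,1]$ vanish on $[z_1,1]$, with $N'(z_1)=0$, and be smooth on $[0,z_1)$. Require
\begin{equation}
N''>0\ \text{ on }[0,z_1)\,,\qquad N_0<\tfrac13\,,\qquad\lim_{z\to z_1^-}\frac{N}{PN''}=0\,.\label{profile}
\end{equation}
Then $0\le N<1/3$, so $P>0$ and $T<0$ for $0<z<1$. The map $z\mapsto x=-3N'/2$ is a bijection from $[0,z_1]$ onto an interval $[0,x_\infty]$. On this interval we define
\begin{equation}
F(x)=\phi+(1+x)\psi\,,\qquad\phi=\exp\int_{z_1}^{z}\frac{6NN'-4N}{P}\,dz\,,\qquad\psi=\int_{z_1}^z\frac{4N\phi}{P}\,dz\,.\label{recon}
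\end{equation}
Because $d\phi=-(1+x)\,d\psi$, we get
\begin{equation}
f_B=\psi\,,\qquad f_T=\phi>0\,,\qquad F_{xx}=-\frac{8N\phi}{3PN''}\,.\label{Fxx}
\end{equation}
The last equation is Eq.~\eqref{master}. By Eq.~\eqref{profile}, $F$ is $C^2$ up to $x=0$, with $F=1+o(x^2)$. Any $C^2$ extension to other values of $x$ may be used.

The metric \eqref{metricN} is therefore an exact asymptotically flat solution of this theory, with
\begin{equation}
m=\frac{2\ell\,(1-N_0)}{1+3N_0^2}\,,\qquad\gamma=\frac{1+N_0}{1-N_0}>1\,.\label{mBH}
\end{equation}
The function $F$ does not depend on $\ell$, so one fixed theory admits the solution for every $m>0$.

If $N$ is a polynomial on $[0,z_1]$, the metric is elementary. When the zeros $c_j$ of the polynomial $P$ are simple, partial fractions give, for $0\le z<z_1$,
\begin{equation}
a=\prod_j\left(1-\frac z{c_j}\right)^{\frac{2[N(c_j)-1]}{P'(c_j)}},\qquad
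b=\prod_j\left(1-\frac z{c_j}\right)^{\frac{2[1+N(c_j)-c_j]}{P'(c_j)}},\qquad f_T\propto\frac{P}{ab}\,.\label{product}
\end{equation}
Principal branches are understood, and complex zeros occur in conjugate pairs, so $a$ and $b$ are real. Multiple zeros add exponentials of rational functions.

\paragraph{Subcase: Hair outside a Schwarzschild core ($z_1<1$)}

The simplest choice is
\begin{equation}
N=n\,(z_1-z)^2\quad(0\le z\le z_1)\,,\qquad0<n<\frac1{3z_1^2}\,.\label{exA}
\end{equation}
Here $P$ is a quartic and $x=3n(z_1-z)$. The function $F$ is analytic on $[0,x_\infty]$, and Eq.~\eqref{Fxx} gives
\begin{equation}
f=T-\frac{(B-T)^4}{81n^2(1-z_1^2)\,T^3}+T\,O(x^5)\,.
\end{equation}
For $z_1\le z<1$ the metric is Schwarzschild, with $a\propto(1-z)/(1+z)$ and $b\propto(1+z)^2$. At $z_1$ both the tetrad and $f_B$ are $C^2$, so there is no shell. A $C^\infty$ metric results from $N=n\exp[-2/(z_1-z)]$ with $0<n<1/3$, which also satisfies Eq.~\eqref{profile}. In that case $F$ is only $C^2$ at $x=0$.

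The tetrad \eqref{tetrad} is singular on the horizon, as it already is in GR. Radial boosts cure this in the teleparallel equivalent of GR~\cite{LCH}. We now show that a boost confined to the core does the same here, while keeping $T\neq0$.

In the core, use $M$ as the coordinate and rescale time so that $a^2=1-2\mu/M$. Take
\begin{equation}
e^0=\alpha\,dV-\frac{dM}{\alpha+\beta}\,,\qquad e^i=n^i\left(\beta\,dV+\frac{dM}{\alpha+\beta}\right)+M\,dn^i\,,\qquad\alpha^2-\beta^2=1-\frac{2\mu}{M}\,,\label{boost}
\end{equation}
where $\alpha$ and $\beta$ depend on $M$. This tetrad has the Schwarzschild metric, and it equals \eqref{tetrad} when $\beta=0$. The torsion vector $T_\lambda=-e^a{}_\lambda\nabla_\nu E_a{}^\nu$ has radial component $T^M=(2M-3\mu-2M\alpha)/M^2$. Hence
\begin{equation}
T=B=\frac{4}{M^2}\left[1-\frac{d(M\alpha)}{dM}\right].
\end{equation}

For $M\geq2\mu$, choose a smooth $\beta\ge0$ that is positive at $M=2\mu$ and vanishes near the outer edge of the core, and take $\alpha>0$. Then
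\begin{equation*}
\frac{d(M\alpha)}{dM}=\frac{M-\mu+\frac12\,d(M^2\beta^2)/dM}{\sqrt{(M-\mu)^2-\mu^2+M^2\beta^2}}\,,
\end{equation*}
which exceeds $1$ if $\beta$ is small enough in $C^1$. Continue $M\alpha$ smoothly to $0<M<2\mu$ with slope greater than $1$, and set $\beta=(\alpha^2-1+2\mu/M)^{1/2}>|\alpha|$ there.

The tetrad \eqref{boost} is then real, smooth and non-degenerate across the future horizon and throughout the interior $M>0$. It has $T<0$ and $x=0$, so it solves Eq.~\eqref{cov}. The same extension applies to the black holes of Result 4.

\paragraph{Subcase: Hair reaching the horizon ($z_1=1$)}

Write $\zeta=1-z$ and take
\begin{equation}
N=n\,\zeta^2(1+\zeta)\,,\qquad0<n<\tfrac16\,.\label{exB}
\end{equation}
Then $\zeta=(\sqrt{1+2x/n}-1)/3$. The function $F$ is again analytic on $[0,x_\infty]$, with $F=1-x^3/(27n)+O(x^4)$. The metric is analytic in the whole open exterior, and $\bar R\neq0$ throughout it.

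To check the horizon, note that $P=\zeta(2-\zeta)+O(\zeta^4)$ and $zN=n\zeta^2+O(\zeta^4)$. Eqs.~\eqref{qu} and \eqref{metricN} give, up to factors $1+O(\zeta^2)$,
\begin{equation}
a\propto\frac{\zeta}{2-\zeta}\,,\qquad p=\frac{(1-2n)\,\zeta}{2-\zeta}\,,\qquad q=\frac{2(1-\zeta)}{\zeta(2-\zeta)}\,,\qquad M=\text{const}\,.
\end{equation}
Thus $dM/d\varrho=p/a$ and $d(a^2)/d\varrho=2aq/M$ are analytic in $\zeta$, and each is a nonzero constant plus $O(\zeta^2)$. Since $\varrho$ is $\zeta^2$ times a nonvanishing analytic function, both are $C^1$ in $\varrho$ up to $\varrho=0$. The metric therefore has a regular non-degenerate horizon. For this example we extend only the metric and make no claim about an interior tetrad.

\medskip
\noindent\textbf{Result 5.} \emph{Each of the profiles \eqref{exA} and \eqref{exB} gives an asymptotically flat non-Schwarzschild black hole of arbitrary positive mass. Its metric is elementary, and it solves the theory \eqref{recon}, whose $F$ is analytic. For \eqref{exA}, the solution extends through the future horizon with a real tetrad and finite torsion.}

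\section{\uppercase{Conclusions}}\label{conclusions}

We have shown that scale-free $f(T,B)$ theories have a second conserved charge in static spherical symmetry. Together with the Noether charge of Ref.~\cite{BC}, it reduces the vacuum equations for the real tetrad to the single equation \eqref{master}, without setting either charge to zero. From this equation we obtained the general solution of a family of fourth-order theories, a criterion for black hole hair, and exact hairy black holes. Table~\ref{Table1} collects the solutions.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|c|}
\hline
$f(T,B)$ & Metric & Description\\ \hline
Eq.~\eqref{feps} & Eq.~\eqref{general} & General solution, elementary\\ \hline
$\sqrt{|4B^2-T^2|}$ & Eq.~\eqref{half} & General solution, elementary\\ \hline
Eq.~\eqref{recon}, $N=n(z_1-z)^2$ & Eq.~\eqref{product} & Exact black hole, tetrad regular at the horizon\\ \hline
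Eq.~\eqref{recon}, $N=n(1-z)^2(2-z)$ & Eq.~\eqref{product} & Exact black hole, analytic exterior, $C^2$ horizon\\ \hline
$T+\lambda(B-T)^3/T^2$ & Eq.~\eqref{metricN} & Black holes with continuous hair, $N$ not explicit\\ \hline
\end{tabular}
\caption{Vacuum solutions with a real tetrad. The exterior metric is $ds^2=a^2dt^2-b^2(dr^2+r^2d\Omega^2)$, and $z=\ell/r$.}\label{Table1}
\end{table}

The results have definite limits. A nonlinear scale-free Lagrangian is not smooth at $T=B=0$, and the method does not cover models such as $T+\lambda T^2$, which contain a length. For the black holes with elementary metrics, $f_T$ is elementary but $f$ is given by a quadrature. The hairy metrics are not analytic, and Result 3 shows that this cannot be avoided within the class. We have not studied stability, the coupling to matter or observational viability. The generating function should be a useful starting point for those questions.

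\appendix
\section{Existence of the black holes in Result 4}\label{appendix}

Eq.~\eqref{Gform} and the relation $x=-3N'/2$ are invariant under $x\to-x$, $N\to-N$, $G(x)\to G(-x)$. We may therefore assume that Eq.~\eqref{criterion} holds for $x>0$. Put $\mathcal I(x)=\int_0^xG\Lambda^{-1/2}d\xi$, and use $x$ as the independent variable.

Fix $x_0>0$ and $z_1\in(0,\frac12]$. Let $X$ be the set of continuous functions $P:[0,x_0]\to[\frac12,2]$, which is complete in the supremum norm. For $P\in X$ define $N\geq0$, $z$ and $\tilde P$ by
\begin{equation}
3N(x)^2=\int_0^xP\,\xi\,G\,d\xi\,,\qquad z(x)=z_1-\int_0^x\frac{PG}{4N}\,d\xi\,,\qquad\tilde P=1-z^2+3N^2\,.\label{map}
\end{equation}
Then $\Lambda/2\le3N^2\le2\Lambda$, and so
\begin{equation}
\frac{\sqrt6}{16}\,\mathcal I(x)\le z_1-z(x)\le\frac{\sqrt6}{2}\,\mathcal I(x)\,.\label{zbound}
\end{equation}
Choose $x_0$ so small that $\Lambda(x_0)<1/6$ and $\sqrt6\,\mathcal I(x_0)\le1$. Then $|z|\le1/2$ and $N<1/3$, so $\tilde P\in X$.

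For two elements of $X$ with difference $\delta P$, we have $|\delta(3N^2)|\le\Lambda\|\delta P\|$. Together with $3N^2\ge\Lambda/2$, this gives $|\delta(P/N)|\le c\,\Lambda^{-1/2}\|\delta P\|$ for a numerical constant $c$. Hence $|\delta z|\le c\,\mathcal I\,\|\delta P\|$, and
\begin{equation}
\|\delta\tilde P\|\le\big[\Lambda(x_0)+c\,\mathcal I(x_0)\big]\,\|\delta P\|\,.
\end{equation}
After decreasing $x_0$, independently of $z_1$, the map $P\mapsto\tilde P$ is a contraction and has a fixed point.

At the fixed point, $z(x)$ is strictly decreasing. Differentiating Eq.~\eqref{map} for $x>0$ gives $dN/dz=-2x/3$ and $G\,dx/dz=-4N/P$, which is Eq.~\eqref{master} with $k=1$. If $z_1<\sqrt6\,\mathcal I(x_0)/16$, Eq.~\eqref{zbound} shows that $z$ reaches $0$ at some $x<x_0$.

Extend $N$ by zero to $[z_1,1]$. Then $N\in C^1[0,1]$. Its derivative is monotone, continuous and $C^1$ away from $z_1$, and is therefore absolutely continuous. Since $|N|<1/3$, both $P$ and $T$ are nonzero for $0<z<1$.

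By Result 1 this is a solution. It is Schwarzschild for $z\ge z_1$, so its horizon is regular, and $\bar R=xT\neq0$ for $0<z<z_1$. It is asymptotically flat, and by Eq.~\eqref{mass} its mass takes every positive value as $\ell$ varies.

\end{document}
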